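# Zeros and splittings of graviton and gluon tree amplitudes with general matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden zeros and $2$-splits are known for special theories, most of them related by the double copy. We prove that both hold for Einstein gravity minimally coupled to scalars and gauge fields, with arbitrary masses and arbitrary parity-even interactions among the scalars, their first derivatives and the field strengths. The requirement is that one of the two mutually orthogonal sets of legs consists of gravitons. The zeros allow any polarizations of the two remaining legs, which may also be fermions. In the $2$-split, one factor is an on-shell amplitude of the original theory, and the other is independent of the matter Lagrangian. The proof extends the method of orthogonal spaces to unordered amplitudes and controls the propagators which diverge on the locus. It also enlarges the known loci of pure gravity, and applies to ordered Yang-Mills amplitudes with general adjoint scalar matter.

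## 1 Introduction

On a physical pole, a tree amplitude of any local theory factorizes. Over the past few years, factorizations and zeros away from poles have been found as well. The smooth splitting came first [1], followed by hidden zeros [2] and the $2$-split [3, 4]. For the last two, one singles out two or three legs, which we call *shared*, divides the others into nonempty sets $A$ and $B$, and imposes

$$
k_a\cdot k_b=k_a\cdot\epsilon_b=\epsilon_a\cdot k_b=\epsilon_a\cdot\epsilon_b=0\,,\qquad a\in A,\ b\in B\,. \tag{1.1}
$$

With two shared legs the amplitude vanishes. With three suitably polarized shared legs it becomes a product.

Zhou [5] explained these properties for ordered amplitudes by placing $A$ and $B$ in orthogonal subspaces and summing Feynman diagrams along the lines of the shared legs. The explanation was completed for ${\rm Tr}(\phi^3)$, Yang-Mills (YM) and the non-linear sigma model in [6]. For ordered scalars, exact splitting formulas were obtained in [7, 8]. In particular, Li, Rodina and Wang [8] showed that a zero occurs when a product of two currents solves the field equation. We will use this idea.

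Two questions raised in [5] motivate the present work. Does the method extend to unordered amplitudes, whose propagators $1/(k_a\cdot k_b)$ diverge on (1.1)? And does it hold in a wider range of theories?

Zeros and splits of unordered amplitudes, including those of general relativity (GR), have been obtained from CHY formulas, the double copy, on-shell recursion and expansions into ordered amplitudes [3, 9, 10, 11]. The divergences of pure GR were analyzed in [10, 11]. There are also results for particular higher-derivative [12], massive [13] and fermionic [14] theories. To our knowledge, all these results concern theories with specially chosen interactions.

We show that the matter interactions need no such tuning when $B$ consists of gravitons. Consider

$$
S=\int d^DX\,\sqrt{-g}\,\Big[R+{\cal L}_m\big(g^{MN},\phi,D_M\phi,F_{MN}\big)\Big]\,, \tag{1.2}
$$

with an arbitrary gauge invariant function ${\cal L}_m$. This class contains Einstein-YM-Higgs theory with any potential, all $P(X)$ theories, Skyrme and Born-Infeld terms, and $F^3$ or $\phi F^2$ couplings with independent coefficients. For any number of gravitons in $B$ and any bosons in $A$, we prove

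$$
{\cal M}(A,B,i,j)\to0\,,\qquad {\cal M}(A,B,i,j,k)\to{\cal M}(A,\hat i,\hat j,\hat k)\times W(B)\,. \tag{1.3}
$$

The hatted legs are on shell, and $W(B)$ does not depend on ${\cal L}_m$. The precise statements are Theorems 1 and 2. They go beyond (1.1) even in pure GR, because the polarization tensor of a graviton in $A$ may act on the subspace of $B$ as any multiple of the identity. Theorem 3 is the analogue for ordered amplitudes, and contains the YM zero and $2$-split of [5] as the case without matter.

Several ingredients come from elsewhere. Replacing a flat factor of a solution by a Ricci-flat one is familiar for branes [17]. The harmonic decomposition on warped products is that of [18], and the reduction of cubic couplings to overlap integrals is standard in Kaluza-Klein theory [19]. An on-shell form of previously known $2$-splits was given in [15]. When $B$ has one element, our zeros resemble radiation zeros [16].

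Section 2 treats gravity, beginning with low-point examples. Section 3 treats ordered YM amplitudes. Section 4 discusses the hypotheses.

## 2 GR amplitudes with matter

Subsections 2.1 and 2.2 give examples, and subsection 2.3 defines the general setting. Subsections 2.4 to 2.7 sum the Feynman diagrams on the locus. Zeros and splittings follow in subsections 2.8 and 2.9.

Momenta are complex and incoming, with $k^2=-m^2$ on shell. We write $k_P=\sum_{r\in P}k_r$ and $g=\eta+h$, and omit overall normalization constants.

### 2.1 The $4$-point example of zero

Take three scalars of arbitrary masses with the interaction $\phi_a\phi_i\phi_j$, and one graviton $b$ with polarization $\epsilon_b\epsilon_b$. Attaching $b$ to a scalar line of momentum $k$ gives $(\epsilon_b\cdot k)^2$. Hence

$$
{\cal M}_4=\sigma_a+\sigma_i+\sigma_j\,,\qquad \sigma_r=\frac{(\epsilon_b\cdot k_r)^2}{2k_b\cdot k_r}\,. \tag{2.1}
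$$

Let $k_a\cdot k_b$ and $k_a\cdot\epsilon_b$ vanish at the same rate. The propagator in $\sigma_a$ diverges, but its numerator has a double zero, so $\sigma_a\to0$. Momentum conservation gives $\sigma_j\to-\sigma_i$. Therefore ${\cal M}_4\to0$.

### 2.2 The $5$-point examples of $2$-split

Now take four scalars $a,i,j,k$ and the graviton $b$, in the same limit. Suppose the pairs $(a,i)$ and $(j,k)$ exchange a scalar of mass $m$. Put ${\cal D}=(k_i+k_a)^2+m^2$ and $\beta=2k_b\cdot k_i$. The diagrams with $b$ attached to leg $i$ and to the internal line add up to

$$
(\epsilon_b\cdot k_i)^2\Big[\frac1{\beta({\cal D}+\beta)}+\frac1{{\cal D}({\cal D}+\beta)}\Big]=\frac{\sigma_i}{\cal D}\,. \tag{2.2}
$$

This is the factorization of propagators of [5]. Including the remaining diagrams, we get ${\cal M}_5\to{\cal D}^{-1}(\sigma_i+\sigma_j+\sigma_k)$.

Next replace the exchange by the contact interaction $(\partial\phi_a\cdot\partial\phi_i)(\partial\phi_j\cdot\partial\phi_k)$. The graviton can now attach to the vertex as well, and

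$$
\begin{aligned}
{\cal M}_5\to{}&(k_a\cdot k_i)\big[(\sigma_i+\sigma_j+\sigma_k)\,k_j\cdot k_k+\sigma_j\,k_b\cdot k_k+\sigma_k\,k_b\cdot k_j-(\epsilon_b\cdot k_j)(\epsilon_b\cdot k_k)\big]\\
={}&(k_a\cdot k_i)\,(k_j\cdot k_k-k_b\cdot k_i)\times(\sigma_i+\sigma_j+\sigma_k)\,.
\end{aligned} \tag{2.3}
$$

The same factor appears in both examples, multiplying the $4$-point amplitude at shifted momenta.

### 2.3 Theories and loci in kinematic space

In (1.2), $\phi$ denotes any collection of scalars, and $F$ denotes the field strengths of gauge fields $V_M$. We expand around a flat vacuum with $V=0$ and constant $\phi=\phi_0$, which may break the gauge symmetry.

The Lagrangian ${\cal L}_m$ is any gauge invariant power series in $\phi-\phi_0$, $D\phi$ and $F$, with indices contracted by the metric. It starts at second order, with standard kinetic and mass terms. Thus the free fields are the graviton and Klein-Gordon, Maxwell and Proca fields.

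Following [5], decompose spacetime as an orthogonal direct sum ${\cal S}_1\oplus{\cal S}_2$, with coordinates $X^M=(x^\mu,y^m)$. We call ${\cal S}_2$ the fibre and take $d=\dim{\cal S}_2\geq4$. The momentum of a shared leg is written as

$$
k_\ell=p_\ell+q_\ell\,,\qquad p_\ell\in{\cal S}_1,\quad q_\ell\in{\cal S}_2\,.
$$

The polarization of leg $r$ is denoted by $e_r$. It is transverse, and also traceless for a graviton.

**The locus** is defined by two conditions.

- Each $b\in B$ is a graviton with $e_b=\epsilon_b\epsilon_b$ and $k_b,\epsilon_b\in{\cal S}_2$.
- Each $a\in A$ is a boson with $k_a\in{\cal S}_1$, whose polarization is invariant under $O({\cal S}_2)$.

For a vector $a$, invariance means $\epsilon_a\in{\cal S}_1$. For a graviton it means

$$
(e_a)_{\mu m}=0\,,\qquad (e_a)_{mn}=w_a\,\eta_{mn}\,. \tag{2.4}
$$

We put $w_a=0$ for the other particles. The conditions (1.1) correspond to $w_a=0$ for all $a$.

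Call a momentum *off-shell* if $k^2+m^2\neq0$ for every mass in the spectrum, including $m=0$. On the locus, $(k_a+k_b)^2=-m_a^2$, so the pairs $\{a,b\}$ are never off-shell.

A point of the locus is *generic* if the following two conditions hold.

- The momentum $k_P$ is off-shell for all sets with $2\le|P|\le n-2$, other than the pairs $\{a,b\}$ and their complements.
- Each shared leg has $q_\ell^2\neq0$.

In sufficiently high dimension these conditions only remove hypersurfaces from the locus. They imply

$$
(q_\ell+k_P)^2-q_\ell^2=(k_\ell+k_P)^2+m_\ell^2\neq0\,,\qquad \emptyset\neq P\subseteq B\,. \tag{2.5}
$$

As (2.1) shows, the amplitude on the locus must be defined by a limit. An *admissible path* is an analytic family of on-shell, momentum conserving data, with $e_b=\epsilon_b\epsilon_b$, which reaches the locus at $\tau=0$ and satisfies

$$
k_a\cdot k_b=c_{ab}\,\tau+O(\tau^2),\quad c_{ab}\neq0\,;\qquad e_a(u,v)=O(\tau^2)\quad\text{for }u,v\in\{k_b,\epsilon_b\}\,. \tag{2.6}
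$$

The second condition concerns only gravitons $a$, and is automatic if $e_a=\epsilon_a\epsilon_a$. For any $w_a$, it holds if the data of $A$ are fixed and those of $B$ undergo a Lorentz transformation $1+O(\tau)$. Indeed, $u\cdot v=0$, so $e_a(u,v)=(e_a-w_a\eta)(u,v)$ involves only the ${\cal S}_1$ components of $u$ and $v$.

An arrow will always denote the limit along an admissible path to a generic point.

### 2.4 Summing Feynman diagrams by field equations

We use the Berends-Giele, or perturbiner, form of the tree expansion [20]. Choose a shared leg $r$ as the root, and let $N$ be the set of all other legs. Introduce commuting variables $t_s$ with $t_s^2=0$, and put $t_P=\prod_{s\in P}t_s$. Expand the fields $\Phi=(g,V,\phi)$ and their equations as

$$
\Phi=\Phi_{\rm vac}+\sum_{\emptyset\neq P\subseteq N}t_P\,\Phi_P\,e^{ik_P\cdot X}\,,\qquad E(\Phi)=\frac{\delta S}{\delta\Phi}=\sum_Pt_P\,E_P\,e^{ik_P\cdot X}\,, \tag{2.7}
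$$

with $\Phi_s=e_s$ for a single leg. Then $E_P={\cal K}(k_P)\Phi_P+J_P$. Here ${\cal K}$ is the free kinetic operator, and $J_P$ is a polynomial in the momenta and the components of proper subsets of $P$.

We use three standard facts.

1. For off-shell $k$, the kernel of ${\cal K}(k)$ consists of linearized gauge transformations, including diffeomorphisms.
2. If $E_Q=0$ for all $Q\subsetneq P$, the Noether identities make $J_P$ conserved. For off-shell $k_P$, the de Donder and 't Hooft-Feynman propagators then solve $E_P=0$. This step is Lorentz covariant and regular in the momenta.
3. If this recursion is carried out for all $P\subsetneq N$, the sum of Feynman diagrams is

$$
{\cal M}=e_r\cdot E_N\,. \tag{2.8}
$$

The component $\Phi_N$ drops out of (2.8), because $e_r\cdot{\cal K}(k_N)=0$. We call any $\Phi$ with $E_P=0$ for all $P\subsetneq N$ a *partial solution*.

**Lemma 1.** *Let $\Phi$ and $\Phi'$ be partial solutions with the same momenta. Suppose each nonempty $P\subsetneq N$ satisfies at least one of the following conditions:*

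- *$k_P$ is off-shell;*
- *$P$ is a shared leg, and $\Phi_P-\Phi'_P$ is pure gauge;*
- *$P$ is $\{a\}$, $\{b\}$ or $\{a,b\}$, and $\Phi_P=\Phi'_P$.*

*Then both give the same value of (2.8).*

*Proof.* Take a smallest $P\subsetneq N$ with $\Phi_P\neq\Phi'_P$. Then $J_P=J'_P$, so the difference is pure gauge, by fact 1 or by hypothesis. Remove it by a gauge transformation of $\Phi$ with parameter proportional to $t_Pe^{ik_P\cdot X}$.

Since $t_P^2=0$, the infinitesimal transformation is exact. It changes only components of sets containing $P$, so the hypotheses are preserved. By covariance, the change of $E$ is linear in $E$ and proportional to $t_P$. It vanishes because $E\propto t_N$. After finitely many steps, all components with $P\neq N$ agree. $\square$

Lemma 1 allows us to compute amplitudes from solutions that are not in de Donder gauge.

### 2.5 Waves on the background of gravitons

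The recursion for pure gravity in ${\cal S}_2$, applied to all subsets of $B$, gives a Ricci-flat metric

$$
\hat g_{mn}(y)=\eta_{mn}+\sum_{b\in B}t_b\,\epsilon_{bm}\epsilon_{bn}\,e^{ik_b\cdot y}+\cdots\,. \tag{2.9}
$$

On scalars, vectors and symmetric tensors, define

$$
\Delta\psi=\hat\nabla^2\psi\,,\qquad\Delta Y_m=\hat\nabla^2Y_m\,,\qquad\Delta Y_{mn}=\hat\nabla^2Y_{mn}+2\hat R_{mpnq}Y^{pq}\,. \tag{2.10}
$$

For a Ricci-flat metric, this Lichnerowicz operator commutes with the divergence and the trace [21].

**Lemma 2.** *Suppose $(q+k_P)^2\neq q^2$ for all nonempty $P\subseteq B$. Let $e$ be the number $1$, a vector transverse to $q$, or a symmetric traceless tensor transverse to $q$. There is a unique*

$$
Y=e^{iq\cdot y}\Big(e+\sum_{\emptyset\neq P\subseteq B}t_P\,Y_P\,e^{ik_P\cdot y}\Big)\qquad\text{with}\qquad\Delta Y=-q^2Y\,. \tag{2.11}
$$

*Its divergence and trace vanish.*

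*Proof.* At order $t_P$, the equation fixes $[(q+k_P)^2-q^2]Y_P$ in terms of lower components. This proves existence and uniqueness. The divergence and trace satisfy the same eigenvalue equation with zero leading term, so they vanish by uniqueness. $\square$

We call these functions *harmonics*, and write $\psi$ for the scalar one. Diagrammatically, a harmonic sums all ways of attaching trees of gravitons from $B$ to one line.

### 2.6 Cancellation of divergent propagators

**Lemma 3.** *The amplitude has a finite limit, independent of the admissible path. The limit equals (2.8), evaluated on any partial solution at $\tau=0$ which has the given polarizations (up to gauge for the shared legs) and satisfies*

$$
(h_{ab})_{MN}=w_a\,\epsilon_{bM}\epsilon_{bN}\,,\qquad V_{ab}=\phi_{ab}=0\,. \tag{2.12}
$$

*Proof.* Take small $\tau\neq0$. The component $\Phi_{ab}$ is found by solving the linearized equation of particle $a$ on the plane wave

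$$
g_{MN}=\eta_{MN}+z\,\epsilon_{bM}\epsilon_{bN}\,,\qquad z=t_b\,e^{ik_b\cdot X}\,.
$$

Matter is in its vacuum on this background, so the equation is the Klein-Gordon, Maxwell, Proca or linearized Einstein equation. Each is solved by a transverse traceless field $T$ with $\Delta T=m_a^2T$. Lemma 2 supplies this field, when applied in the full spacetime to the single graviton $b$ with $q=k_a$.

To compute it, use the frame $\theta^I_M=\delta^I_M+\frac12z\,\epsilon_b^I\epsilon_{bM}$ and put $f_{IJ}=k_{bI}\epsilon_{bJ}-\epsilon_{bI}k_{bJ}$. The spin connection and curvature are

$$
\omega_{MIJ}=-\tfrac i2\,z\,\epsilon_{bM}f_{IJ}\,,\qquad R_{IKJL}=\tfrac12\,z\,f_{IK}f_{JL}\,.
$$

Let $f$ act on tensors as a Lorentz generator. Since $k_b$ and $\epsilon_b$ are null and orthogonal, $f^2=0$ on vectors, and $(f^2T)_{IJ}=2f_{IK}f_{JL}T^{KL}$ on tensors. In frame components, therefore,

$$
\Delta=\partial^2+z\big[-(\epsilon_b\cdot\partial)^2-i\,f\,\epsilon_b\cdot\partial+\tfrac12f^2\big]\,.
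$$

Writing $T=e^{ik_a\cdot X}(e_a+z\,T_{ab})$, we obtain

$$
T_{ab}=\frac{(\epsilon_b\cdot k_a)^2+(\epsilon_b\cdot k_a)f+\frac12f^2}{2k_a\cdot k_b}\;e_a\,. \tag{2.13}
$$

We have $\epsilon_b\cdot k_a=O(\tau)$. Also $fe_a=O(\tau)$, because at $\tau=0$ the generator $f$ belongs to the Lie algebra of $O({\cal S}_2)$. Finally $f^2e_a=O(\tau^2)$ by (2.6). Hence $T_{ab}=O(\tau)$.

Returning to coordinate components adds a factor $\frac12\epsilon_b\epsilon_b$ acting on each index of $e_a$ in turn. By (2.4), this gives (2.12) at $\tau=0$.

Use these $\Phi_{ab}(\tau)$, and find all other components by the recursion. By Lemma 1, the result computes the amplitude for $\tau\neq0$. All remaining propagators are regular at $\tau=0$. Thus the partial solution converges to one which obeys (2.12), and Lemma 1 at $\tau=0$ completes the proof. $\square$

### 2.7 Merging solutions from orthogonal spaces

Apply the recursion to all subsets of $A$. The result is independent of $y$ and invariant under $O({\cal S}_2)$. It therefore has the form

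$$
ds^2=g_{\mu\nu}(x)\,dx^\mu dx^\nu+\rho(x)\,\hat g_{mn}\,dy^mdy^n\,,\qquad V=V_\mu(x)\,dx^\mu\,,\qquad\phi=\phi(x)\,, \tag{2.14}
$$

with $\hat g=\eta$. In general $\rho\neq1$, even if all $w_a$ vanish, because the trace term of the graviton propagator extends into the fibre. So the two scattering processes are not independent in the sense assumed in [5].

Let $\Phi[\hat g]$ denote (2.14) with the same functions of $x$ and a general Ricci-flat $\hat g(y)$. We consider three types of perturbation:

$$
\begin{aligned}
{\rm S}:&\quad\delta g_{\mu\nu}=H_{\mu\nu}\psi,\quad\delta g_{mn}=H\hat g_{mn}\psi,\quad\delta V_\mu=\alpha_\mu\psi,\quad\delta\phi=\chi\psi\,;\\
{\rm V}:&\quad\delta g_{\mu m}=v_\mu Y_m,\quad\delta V_m=\alpha Y_m\,;\\
{\rm T}:&\quad\delta g_{mn}=\zeta\,Y_{mn}\,.
\end{aligned} \tag{2.15}
$$

The coefficients, which we call profiles, depend only on $x$. The harmonics have eigenvalue $-q^2$, and vanishing divergence and trace.

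**Lemma 4.** *The configuration $\Phi[\hat g]$ solves the field equations. On (2.15), the linearized equations, with lower indices and with $\sqrt{-g}$ removed, take the following form.*

| type | no fibre index | one fibre index | two fibre indices |
|---|---|---|---|
| S | $c_0\psi$ | $c_1\hat\nabla_m\psi$ | $c_2\hat g_{mn}\psi+c_3\hat\nabla_m\hat\nabla_n\psi$ |
| V | $0$ | $c_4Y_m$ | $c_5\hat\nabla_{(m}Y_{n)}$ |
| T | $0$ | $0$ | $c_6Y_{mn}$ |

*The functions $c_0(x),\dots,c_6(x)$ may carry ${\cal S}_1$ and internal indices. They are determined by the functions of $x$ in (2.14) and (2.15), by $d$ and by $q^2$. They do not otherwise depend on $\hat g$ or on the harmonic.*

*Proof.* Write the equations using the reference connection $\hat\nabla_M=(\partial_\mu,\hat\nabla_m)$. Its Ricci tensor vanishes, so for any metric $g$,

$$
\begin{aligned}
C^K_{MN}&=\tfrac12g^{KL}\big(\hat\nabla_Mg_{LN}+\hat\nabla_Ng_{LM}-\hat\nabla_Lg_{MN}\big)\,,\\
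R_{MN}&=\hat\nabla_KC^K_{MN}-\hat\nabla_MC^K_{KN}+C^K_{KL}C^L_{MN}-C^K_{ML}C^L_{KN}\,.
\end{aligned} \tag{2.16}
$$

In the matter equations, substitute $\nabla=\hat\nabla+C$. All equations are now of second order in $\hat\nabla$, and contain no explicit curvature of $\hat g$.

The derivative $\hat\nabla_m$ annihilates every field in (2.14) and commutes with $\partial_\mu$. Each nonzero component of the background equations is thus a function of $x$ times $1$ or $\hat g_{mn}$, and this function does not depend on $\hat g$. It vanishes for $\hat g=\eta$, hence always.

For the same reason, each term of a linearized equation is a function of $x$ times at most two derivatives of the harmonic, with fibre indices supplied or contracted by $\hat g$. We list the possibilities.

For type S, the structures in the table exhaust them once $\hat\nabla^2\psi=-q^2\psi$ is used.

For type V, the only scalar is $\hat\nabla\cdot Y=0$. The vectors are $Y_m$, $\hat\nabla^2Y_m=-q^2Y_m$, $\hat\nabla_m\hat\nabla\cdot Y=0$ and $\hat\nabla^n\hat\nabla_mY_n=\hat R_{mn}Y^n=0$. The only nonzero symmetric tensor is $\hat\nabla_{(m}Y_{n)}$.

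For type T, every scalar or vector contains a trace or divergence of $Y$, and vanishes. Two free fibre indices occur only in Einstein's equation. Its terms without fibre derivatives are proportional to $Y_{mn}$. The stress tensor contains no derivative of the metric, so terms with two fibre derivatives come only from (2.16). They are

$$
-\frac{\zeta}{2\rho}\big(\hat\nabla^2Y_{mn}-\hat\nabla^p\hat\nabla_mY_{pn}-\hat\nabla^p\hat\nabla_nY_{pm}\big)=-\frac\zeta{2\rho}\,\Delta Y_{mn}=\frac{q^2\zeta}{2\rho}\,Y_{mn}\,,
$$

where we used $\hat\nabla^p\hat\nabla_mY_{pn}=-\hat R_{mpnq}Y^{pq}$. $\square$

From now on, $\hat g$ is the metric (2.9). Since $\rho=1+\sum_at_aw_ae^{ik_a\cdot x}+\cdots$, the solution $\Phi[\hat g]$ has the correct polarizations for $A\cup B$, and it satisfies (2.12).

**Lemma 5.** *For a shared boson $\ell$ with any polarization, the equations linearized around $\Phi[\hat g]$ have a solution*

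$$
\delta_\ell=\sum_{P\subseteq A\cup B}t_P\,\delta_{\ell,P}\,e^{i(k_\ell+k_P)\cdot X} \tag{2.17}
$$

*to all orders, including $t_{A\cup B}$, with $\delta_{\ell,\emptyset}$ gauge equivalent to $e_\ell$. If $e_\ell$ has no components with fibre indices, $\delta_\ell$ can be taken of type S, with $\delta_{\ell,\emptyset}=e_\ell$.*

*Proof.* Put $q=q_\ell$. The recursion for all subsets of $A\cup\{\ell\}$ involves only off-shell propagators. It gives a linearized solution around $\Phi[\eta]$, whose dependence on $y$ is $e^{iq\cdot y}$.

Consider a diffeomorphism $\xi^M(x)e^{iq\cdot y}$ and a gauge transformation $\lambda(x)e^{iq\cdot y}$. Omitting the exponential and putting $\xi_m=\eta_{mn}\xi^n$, they shift this solution by

$$
\begin{aligned}
\delta g_{mn}&=i\rho\,(q_m\xi_n+q_n\xi_m)+\eta_{mn}\,\xi^\mu\partial_\mu\rho\,,\\
\delta g_{\mu m}&=\rho\,\partial_\mu\xi_m+iq_m\,g_{\mu\nu}\xi^\nu\,,\\
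\delta V_m&=iq_m(\lambda+\xi^\mu V_\mu)\,.
\end{aligned} \tag{2.18}
$$

Since $q^2\neq0$, every symmetric fibre tensor is the sum of a multiple of $\eta_{mn}$, a term $q_{(m}n_{n)}$ with some vector $n$, and a transverse traceless part. Use $\xi_m$ to remove the second term from $\delta g_{mn}$. Next use $\xi^\mu$ to remove the part of $\delta g_{\mu m}$ along $q_m$. Finally use $\lambda$ to do the same for $\delta V_m$. These steps are algebraic and preserve the form (2.17).

The solution is now a sum of perturbations (2.15), with flat harmonics $e^{iq\cdot y}$, $e^s_me^{iq\cdot y}$ and $e^s_{mn}e^{iq\cdot y}$. Here $s$ labels bases of transverse vectors and of transverse traceless tensors. The vectors $q_m,e^s_m$ are linearly independent. So are the tensors $\eta_{mn}$, $q_mq_n$, $q_{(m}e^s_{n)}$ and $e^s_{mn}$. Hence every coefficient $c_0,\dots,c_6$ vanishes separately for each harmonic.

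Keep the profiles, and replace each flat harmonic by its curved version from Lemma 2. These exist by (2.5). By Lemma 4 the coefficients are unchanged, so the result solves the equations around $\Phi[\hat g]$.

If $e_\ell$ has no fibre components, the flat solution is invariant under the orthogonal transformations of ${\cal S}_2$ which fix $q$. Types V and T are then absent. Moreover, the gauge parameters vanish at zeroth order in the $t_a$. $\square$

### 2.8 Zeros

For the zeros we may add fermions, with Lagrangian $\bar\Psi(\Gamma^MD_M+\Sigma)\Psi$. Here $\Sigma$ is any covariant matrix built from $\phi$, $D\phi$, $F$ and the $\Gamma^M$. The fermion masses are then included in the definition of a generic point.

**Theorem 1.** *In every theory (1.2), on the locus of subsection 2.3 with two shared legs,*

$$
{\cal M}(A,B,i,j)\to0\,. \tag{2.19}
$$

*The legs $i,j$ may be any two bosons or a pair of fermions, with arbitrary polarizations.*

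*Proof.* Take $j$ as the root. For bosons, $\Phi[\hat g]+t_i\delta_i$ meets the requirements of Lemma 3. By Lemmas 4 and 5, it solves the field equations at all orders, including $t_N$. Thus $E_N=0$, and the amplitude vanishes.

For fermions, $\Psi$ is proportional to $t_i$ and does not source the bosons. The amplitude is the spinor of leg $j$ contracted with the $t_N$ component of the Dirac equation. Use the symmetric frame, which is polynomial in the components $h_P$. Lemmas 1 and 3 remain valid, with a compensating local Lorentz rotation accompanying each diffeomorphism. It therefore suffices to solve the Dirac equation on $\Phi[\hat g]$ to all orders.

On this background,

$$
\Gamma^MD_M+\Sigma={\cal D}_1+\rho^{-1/2}{\cal D}_2\,,\qquad{\cal D}_1=\Gamma^\mu\big(D_\mu+\tfrac d4\,\partial_\mu\ln\rho\big)+\Sigma\,,
$$

where ${\cal D}_2$ is the Dirac operator of $\hat g$. The operator ${\cal D}_2$ contains only gamma matrices of ${\cal S}_2$. By $O({\cal S}_2)$ invariance, ${\cal D}_1$ contains only those of ${\cal S}_1$.

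Put $q=q_i$. We seek $\Omega=1+\sum_{\emptyset\neq P\subseteq B}t_P\Omega_Pe^{ik_P\cdot y}$ in the even Clifford algebra of ${\cal S}_2$, such that

$$
{\cal D}_2\big(\Omega\,e^{iq\cdot y}\big)=\Omega\,e^{iq\cdot y}\,(i\,\Gamma\cdot q)\,. \tag{2.20}
$$

Define $L_\pm Z=\Gamma\cdot(q+k_P)\,Z\pm Z\,\Gamma\cdot q$. At order $t_P$, equation (2.20) sets $L_-\Omega_P$ equal to a known odd element. Since $L_-L_+=(q+k_P)^2-q^2\neq0$, it has an even solution.

Being even, $\Omega$ commutes with ${\cal D}_1$. Let $u(x)e^{iq\cdot y}$ be the solution on $\Phi[\eta]$ given by the recursion for $A\cup\{i\}$. Then $\Omega\,u\,e^{iq\cdot y}$ is the required solution on $\Phi[\hat g]$. $\square$

### 2.9 $2$-splits and multiple splittings

Now let the shared legs be $i,j,k$. Choose complex vectors $\hat q_\ell\in{\cal S}_2$, and define $\hat k_\ell$, by

$$
\hat q_\ell^{\,2}=q_\ell^2\,,\qquad\hat q_i+\hat q_j+\hat q_k=0\,,\qquad\hat k_\ell=p_\ell+\hat q_\ell\,. \tag{2.21}
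$$

Such vectors exist because every complex symmetric $2\times2$ matrix is a Gram matrix. The $\hat k_\ell$ are on shell, and conserve momentum together with the legs in $A$.

Let $\psi_\ell$ be the scalar harmonic with momentum $q_\ell$, and let $[\,\cdot\,]_P$ denote the coefficient of $t_P$. Define

$$
W(B)=\big[\sqrt{\hat g}\;\psi_i\psi_j\psi_k\big]_B\,, \tag{2.22}
$$

where $\sqrt{\hat g}$ is normalized to $1$ in flat space. This factor is determined by pure gravity in ${\cal S}_2$.

**Theorem 2.** *Let $i,j,k$ be scalars, vectors or gravitons whose polarizations have no components with fibre indices. In every theory (1.2), on the locus of subsection 2.3,*

$$
{\cal M}(A,B,i,j,k)\to{\cal M}(A,\hat i,\hat j,\hat k)\times W(B)\,. \tag{2.23}
$$

*The first factor is the on-shell amplitude of the same theory, with momenta (2.21) and unchanged polarizations.*

*Proof.* We first isolate the vertex at which the three shared lines meet. Take $k$ as the root, and consider

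$$
\Phi=\Phi[\hat g]+t_i\delta_i+t_j\delta_j+t_it_j\delta_{ij}\,.
$$

The components of $\delta_{ij}$ for proper subsets of $A\cup B$ have off-shell momenta. The recursion can therefore choose them so that $\Phi$ is a partial solution.

Let $E'$ and $E''$ be the first and second variations of $E$ at $\Phi[\hat g]$. Then

$$
E(\Phi)=t_it_j\big(E'\delta_{ij}+E''(\delta_i,\delta_j)\big)=t_NE_N\,e^{ik_N\cdot X}\,.
$$

Contract with $\delta_k$ and take the coefficient of $t_N$. The right side gives (2.8). This coefficient carries zero total momentum, so total derivatives drop out. Since $E'$ is the Hessian of the action, it can be moved onto $\delta_k$, which it annihilates. By Lemma 3,

$$
{\cal M}\to\big[\delta_k\cdot E''(\delta_i,\delta_j)\big]_{A\cup B}=\big[{\cal L}^{(3)}(\delta_i,\delta_j,\delta_k)\big]_{A\cup B}\,, \tag{2.24}
$$

where ${\cal L}^{(3)}$ is the third variation of the Lagrangian density.

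All three $\delta_\ell$ are of type S. Write ${\cal L}^{(3)}$ using (2.16). The Einstein term contains at most two fibre derivatives. In the matter term each fluctuation is differentiated at most once, which allows at most three. The number must be even, because all fibre indices are contracted by $\hat g$.

Hence each term is a function of $x$, independent of $\hat g$, times $\sqrt{\hat g}$ and one of

$$
\psi_i\psi_j\psi_k\,,\qquad\psi_i\psi_j\hat\nabla^2\psi_k\,,\qquad\psi_k\,\hat\nabla\psi_i\cdot\hat\nabla\psi_j\,,
$$

or a permutation. The second structure is $-q_k^2$ times the first. For the third, use

$$
2\hat\nabla\psi_i\cdot\hat\nabla\psi_j=(\hat\nabla^2+q_i^2+q_j^2)(\psi_i\psi_j)\,.
$$

Momentum is conserved separately in ${\cal S}_2$, so we can integrate by parts in $y$ and obtain

$$
\big[\sqrt{\hat g}\,\psi_k\,\hat\nabla\psi_i\cdot\hat\nabla\psi_j\big]_B=\tfrac12\,(q_i^2+q_j^2-q_k^2)\,W(B)\,. \tag{2.25}
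$$

The functions of $x$ contain only the $t_a$, and the functions of $y$ contain only the $t_b$. Therefore (2.24) equals $c\,W(B)$. The coefficient $c$ depends only on the functions of $x$ in (2.14), the profiles, $d$ and the three numbers $q_\ell^2$.

To identify $c$, keep the same profiles, and take $\hat g=\eta$ and $\psi_\ell=e^{i\hat q_\ell\cdot y}$. By Lemma 4 and (2.21), these again solve the linearized equations. They describe the legs $\hat i,\hat j,\hat k$ with their original polarizations.

Up to complements, each channel of this reduced process is $P$ or $P\cup\{\hat\ell\}$, with $P\subseteq A$. It is off-shell, since $k_P$ is unchanged and $(\hat k_\ell+k_P)^2=(k_\ell+k_P)^2$. Repeating the calculation with $B$ empty now gives ${\cal M}(A,\hat i,\hat j,\hat k)=c\times1$. $\square$

The factor $W(B)$ is itself an on-shell amplitude. Consider three minimally coupled scalars in ${\cal S}_2$, with squared masses $-q_\ell^2$ and interaction $\phi_i\phi_j\phi_k$. The argument leading to (2.24) shows that their amplitude with the gravitons $B$ is (2.22).

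For one graviton, (2.13) gives

$$
W(\{b\})=\sum_{\ell=i,j,k}\frac{(\epsilon_b\cdot k_\ell)^2}{2k_b\cdot k_\ell}\,. \tag{2.26}
$$

Thus Weinberg's soft factor [22] is exact on the locus, although $b$ is hard. For $A=\{a\}$, momentum conservation gives $\hat k_j\cdot\hat k_k=k_j\cdot k_k-k_b\cdot k_i$. Both examples of subsection 2.2 are reproduced.

The theory which defines $W$ belongs to the class (1.2), so Theorem 2 can be applied to it again. Divide $B$ into sets $B_1,\dots,B_s$, and make them mutually orthogonal by successive admissible limits at fixed $p_\ell$ and $q_\ell^2$. This gives

$$
{\cal M}(A,B,i,j,k)\to{\cal M}(A,\hat i,\hat j,\hat k)\times W(B_1)\times\cdots\times W(B_s)\,, \tag{2.27}
$$

where each factor is evaluated on the momenta produced by (2.21) at the corresponding step. The case $s=2$ extends the smooth splitting to all theories (1.2).

## 3 YM amplitudes with matter

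We return to ordered amplitudes in flat space. Consider $U(N)$ gauge theory with adjoint scalars,

$$
{\cal L}={\rm Tr}\big[-\tfrac14F_{MN}F^{MN}+{\cal U}(\phi,D\phi)\big]\,, \tag{3.1}
$$

expanded around $\phi=0$. Here ${\cal U}$ is any power series in the matrices $\phi$ and $D_M\phi$, with indices contracted by $\eta$, which starts with standard kinetic and mass terms.

The shared legs cut the cyclic ordering into two or three arcs. Assign each arc wholly to $A$ or wholly to $B$. The legs in $B$ are gluons with momenta and polarizations in ${\cal S}_2$. The legs in $A$ are scalars or gluons with momenta and polarizations in ${\cal S}_1$.

**Theorem 3.** *At a generic point of this locus, the ordered amplitude with two shared legs vanishes, whatever their species and polarizations. With three shared legs which are scalars, or gluons polarized in ${\cal S}_1$,*

$$
{\cal A}(A,B,i,j,k)={\cal A}(A,\hat i,\hat j,\hat k)\times W^{\rm YM}(B)\,. \tag{3.2}
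$$

*Both factors inherit the ordering. The second is the amplitude of the gluons $B$ and three scalars with momenta $q_\ell$, squared masses $-q_\ell^2$ and vertex ${\rm Tr}(\phi_i\phi_j\phi_k)$.*

*Proof.* Give leg $r$ the color matrix whose only nonzero entry is a $1$ in position $(r,r+1)$, with indices taken modulo $n$. This selects the ordered amplitude. The color indices fall into one block for each arc, and the legs of an arc lie in its diagonal block.

Products of matrices from different diagonal blocks vanish. Hence $\Phi_{ab}=0$ for all kinematics, no limit is needed, and Lemma 1 applies on the locus. For the same reason, the sum of the solution generated by $A$ and the pure YM solution $\hat V_m(y)$ generated by $B$ is a solution.

A shared leg takes values in an off-diagonal block, which is a tensor product of two color spaces. The field $\hat V$ acts on the factors assigned to $B$, and the background of $A$ acts on the others. We let harmonics carry the former color indices and profiles the latter.

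Replace $\hat\nabla_m$ by the gauge covariant derivative $\hat D_m$, which annihilates the background of $A$. With $\hat F_{mn}=[\hat D_m,\hat D_n]$, define

$$
\Delta\psi=\hat D^2\psi\,,\qquad\Delta Y_m=\hat D^2Y_m+2\hat F_{mn}Y^n\,. \tag{3.3}
$$

The YM equation gives $\hat D^m\hat D^2Y_m=\hat D^2\hat D\cdot Y-2\hat F_{mn}\hat D^mY^n$. So $\Delta$ commutes with the divergence, and Lemma 2 holds.

In Lemma 4 only types S and V occur. Type S gives multiples of $\psi$ and $\hat D_m\psi$, as before. For type V, every equation without a fibre index is proportional to $\hat D\cdot Y=0$. The matter current contains $\delta V_m$ without derivatives. Thus the only terms with two fibre derivatives or with $\hat F$ come from the YM operator, and they combine into

$$
\hat D^n(\hat D_nY_m-\hat D_mY_n)+\hat F_{mn}Y^n=\Delta Y_m=-q^2Y_m\,.
$$

This proves Lemma 4 for (3.1). Lemma 5 follows using only the parameter $\lambda$ of (2.18). The bosonic argument of Theorem 1 then gives the zero.

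For three shared legs, use (2.24). The cubic variation contains no explicit $\hat F$, since $\hat F$ multiplies at most two fluctuations in the expansion of $F^2$. It contains zero or two fibre derivatives. The single trace contracts the color indices of the harmonics in just one way, which we denote by $\langle\psi_i\psi_j\psi_k\rangle$. This contraction is gauge invariant, so $\hat D$ can be integrated by parts as in (2.25).

The amplitude is therefore $c\,[\langle\psi_i\psi_j\psi_k\rangle]_B$. Deleting the legs in $B$ and shrinking their color blocks to dimension one identifies $c={\cal A}(A,\hat i,\hat j,\hat k)$, as in Theorem 2. Applying (2.24) to the vertex ${\rm Tr}(\phi_i\phi_j\phi_k)$ identifies the other factor as $W^{\rm YM}(B)$. $\square$

## 4 Discussion

We have extended the method of orthogonal spaces to unordered amplitudes, and to theories containing an arbitrary function. The divergent propagators are compensated inside the two-particle currents (2.13). The gravitons in $B$ then build a Ricci-flat fibre. A single shared line senses this fibre only through one eigenvalue, which produces the zero. A vertex joining three suitably polarized lines senses it through one further number, $W(B)$, which produces the split.

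Neither main hypothesis can simply be dropped.

- If $B$ may contain matter, the interaction $\phi_a\phi_b\phi_i\phi_j$ of four distinct scalars gives a constant amplitude, which has no zero.
- If ${\cal L}_m$ may contain curvature, take $\phi_a\phi_i\phi_jR_{MNKL}R^{MNKL}$ as the only interaction among three distinct scalars. The amplitude with $B=\{b,b'\}$ is a contact term proportional to $(f_b^{MN}f_{b'MN})^2$, which is nonzero on the locus.

Our results are statements in general dimension. They need enough dimensions for two orthogonal sets of momenta and polarizations, and we have not studied the degenerate configurations available in four dimensions. Fermions are covered only as the shared legs of a zero. Lagrangians with second derivatives of matter fields, such as Galileons, lie outside (1.2). Finally, the argument is confined to trees, since a particle circulating in a loop senses the curvature of the fibre.
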